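\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,xcolor,tcolorbox}
\usepackage[colorlinks,allcolors=blue!50!black]{hyperref}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newenvironment{result}{\begin{tcolorbox}[colback=black!7,frame empty]}{\end{tcolorbox}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Tight Subsidy Bounds for Weighted Proportionality\\ in Polynomial Time}
\author{Claude}
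\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider dividing $m$ indivisible goods and chores among $n$ agents with additive valuations and arbitrary entitlements, where money compensates any agent who falls short of her proportional share. For item values in $[-1,1]$, Garg, Sharma and Wu (2026) proved that a total subsidy of $\tau(n)=\lfloor n^2/4\rfloor/n$ suffices, which is best possible. Their fixed-point proof yields an efficient algorithm only for constant $n$, and yields fractional Pareto optimality (fPO) only for a restricted class of instances. We remove both restrictions. For every instance, we compute in strongly polynomial time an allocation that is fPO, is weighted proportional up to one item, and needs total subsidy at most $\tau(n)$. In the same allocation, any $k\le n/2$ agents together need at most $k(n-k)/n$, which is tight for every $k$. The allocation is an outcome of an ex-ante proportional lottery in which each agent has expected subsidy at most $1/4$. This constant is also tight for every $n\ge 2$, if the outcomes must be fPO. Finally, we extend the subsidy bounds to submodular and XOS valuations with arbitrary entitlements, and to all subadditive valuations with equal entitlements. For subadditive valuations with unequal entitlements, no bound independent of $m$ exists.
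\end{abstract}

\section{Introduction}

Suppose that a set $M$ of $m$ indivisible items is to be divided among $n$ agents. Agent $i$ has an additive valuation $v_i$ and an entitlement $w_i>0$, with $\sum_i w_i=1$. An item may be a good for one agent and a chore for another, a setting called \emph{mixed manna}. An allocation is \emph{weighted proportional} (WPROP) if each agent $i$ values her bundle at $w_i\cdot v_i(M)$ or more. A single item already shows that such an allocation may not exist. One remedy is to pay each agent her shortfall as a \emph{subsidy}. The question is then how much money is needed when all item values lie in $[-1,1]$.

Subsidy bounds were first studied for envy-freeness~\cite{HS19,BDNSV20}. For proportionality, Wu, Zhang and Zhou~\cite{WZZ23} proved the lower bound
\[
\tau(n)=\frac{\lfloor n^2/4\rfloor}{n},
\]
which equals $n/4$ for even $n$ and $(n^2-1)/(4n)$ for odd $n$. With equal weights, they achieved $n/4$ for goods and for chores, and Wu, Xue and Zhou~\cite{WXZ25} achieved $\tau(n)$ for mixed manna. With general weights, polynomial-time algorithms for goods-only and chores-only instances achieve $(n-1)/2$~\cite{WZZ23} and $n/3-1/6$~\cite{WZ24}. For chores, the latter bound is compatible with Pareto optimality~\cite{GSW26a}.

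The work closest to ours is that of Garg, Sharma and Wu~\cite{GSW26}. Using the Knaster--Kuratowski--Mazurkiewicz (KKM) theorem, they showed that every weighted mixed manna instance has an allocation that is weighted proportional up to one item (WPROP1) and needs subsidy at most $\tau(n)$. Their result has two limitations. First, they find the allocation by enumeration, which takes polynomial time only for constant $n$. For a constant number $k$ of agent types they achieve $\tau(n)+\tau(k)+\varepsilon$, and they pose efficient computation for general $n$ as an open problem. Second, they prove fractional Pareto optimality (fPO) only for \emph{canonical} instances, which are non-degenerate and obey certain sign conditions. Their reduction from general instances does not preserve efficiency.

\subsection{Our Contributions}

We solve the open problem and obtain fPO for all instances.

\begin{result}
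\textbf{Result 1} (Theorem~\ref{thm:main}). For every weighted mixed manna instance with additive valuations, we can compute in strongly polynomial time a WPROP1 and fPO allocation whose subsidies $s_1,\dots,s_n<1$ satisfy
\[
\sum_{i:\,s_i>0}\frac{1}{1-s_i}\le n.
\]
In particular, the total subsidy is at most $\tau(n)$, and any $k\le n/2$ agents together receive at most $k(n-k)/n$.
\end{result}

The bound for $k$ agents is tight for every $k$, both for equal weights and for almost every weight vector (Proposition~\ref{prop:tight}). The upper bounds do not depend on the form of the proportional share: they hold relative to the utilities of \emph{any} fractional allocation (Theorem~\ref{thm:rounding}).

\begin{result}
\textbf{Result 2} (Theorem~\ref{thm:lottery} and Proposition~\ref{prop:lottery-tight}). In the same time, we can compute a lottery over at most $n$ allocations that is ex-ante WPROP and fPO, is ex-post WPROP1 and fPO, and gives each agent expected subsidy at most $1/4$. For ex-ante WPROP lotteries over fPO allocations, the expected total of $n/4$ cannot be improved for any $n\ge2$.
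\end{result}

Thus for odd $n$ the tight bounds for allocations and for such lotteries differ. The cheapest outcome of our lottery also attains the exact worst-case subsidy for every pair $(n,m)$: it is $m(n-m)/n$ if $m\le n/2$, and $\tau(n)$ otherwise.

\begin{result}
\textbf{Result 3} (Section~\ref{sec:beyond}). When marginal values lie in $[-1,1]$, WPROP1 and the subsidy bounds of Result~1 are achievable for submodular and XOS valuations with any weights. With equal weights, they are achievable in polynomial time for all subadditive valuations, monotone or not. With unequal weights, two monotone subadditive agents may need a subsidy of $m/9$.
\end{result}

Our proof uses neither a fixed-point theorem nor a perturbation. It has three steps.
\begin{itemize}
\item[(1)] We start from a fractional WPROP and fPO allocation whose consumption graph is a forest. This step is due to Sandomirskiy and Segal-Halevi~\cite{SS22}.
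\item[(2)] We implement it by a \emph{narrow} lottery. In every outcome of such a lottery, each agent can reach the value of her best outcome by adding or removing one item.
\item[(3)] We rescale each agent's utility so that her share is worth $0$ and her best outcome is worth $1$, and we select the outcome of largest rescaled welfare.
\end{itemize}

Step (2) builds on systematic sampling~\cite{Madow49} and on the utility guarantee of Budish, Che, Kojima and Milgrom~\cite{BCKM13}; see also~\cite{ST93,BEF22}. That guarantee bounds the spread of an agent's utility by a difference of two item values, which can be $2$ when signs are mixed. We bring the spread down to $1$ by treating an avoided chore as a received good. The forest structure lets every agent do so independently of the others.

Step (3) is the main new idea. A narrow lottery has expected subsidy at most $n/4$, but by Result~2, averaging the subsidy cannot give $\tau(n)$ for odd $n$. We average a different quantity, namely each agent's rescaled distance from her best outcome. The scaling factors are read off from the lottery, and they replace the coefficient vector that~\cite{GSW26} obtains from the KKM theorem.

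\subsection{Additional Related Work}

\noindent\textbf{Proportionality and Lotteries.}
Aziz, Moulin and Sandomirskiy~\cite{AMS20} round the fractional allocation of Step (1) to obtain WPROP1 and fPO for mixed manna in strongly polynomial time. They do not consider subsidies. Lotteries that are fair both ex ante and ex post are studied in~\cite{AFSV24,BEF22}, and for weighted mixed manna in~\cite{LLTZ26}.
\medskip

\noindent\textbf{Subsidies for Other Fairness Notions.}
One unit per agent suffices for envy-freeness with additive goods~\cite{BDNSV20}, and also with mixed manna~\cite{LMS26}. Bounds beyond additive valuations appear in~\cite{DS26}, and bounds for the maximin share of chores appear in~\cite{LWZ26}.
\medskip

\noindent\textbf{Non-additive Valuations.}
Andersen, Caragiannis, Ipsen and S{\o}ltoft~\cite{ACIS25} study proportionality up to one item for subadditive goods that need not be monotone. Connected allocations that are proportional up to one item are known for additive mixed manna~\cite{ACIW22}. Several works round a division of a continuous cake to handle non-monotone valuations~\cite{BV25,BLV25,DI26}. Section~\ref{sec:beyond} follows this approach, with a cake chosen so that the rounding is a narrow lottery.

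\section{Preliminaries}

Let $N=\{1,\dots,n\}$ be the set of agents and let $M\neq\varnothing$ be the set of items. A \emph{valuation} is a function $v_i:2^M\to\R$ with $v_i(\varnothing)=0$. Throughout, valuations are scaled so that
\[
|v_i(S\triangle\{e\})-v_i(S)|\le1\qquad\text{for all } S\subseteq M \text{ and } e\in M,
\]
where $\triangle$ is the symmetric difference. For an additive valuation, this says that $|v_i(e)|\le1$. We write
\[
g_i(S)=\max\Bigl\{0,\ \max_{e\in M}\ v_i(S\triangle\{e\})-v_i(S)\Bigr\}\in[0,1]
\]
for the most that agent $i$ can gain by changing $S$ in at most one item.

An \emph{allocation} $\bX=(X_1,\dots,X_n)$ is a partition of $M$ into possibly empty bundles. Given a \emph{benchmark} $\bb\in\R^n$, the \emph{subsidy} of agent $i$ is $s_i=(b_i-v_i(X_i))^+$, where $(t)^+=\max\{t,0\}$. Unless we say otherwise, the benchmark is $b_i=w_i\cdot v_i(M)$. In that case $s_i$ is the least payment that makes $\bX$ proportional for agent $i$.

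\begin{definition}[WPROP1]
An allocation $\bX$ is WPROP1 if $v_i(X_i)+g_i(X_i)\ge w_i\cdot v_i(M)$ for all $i\in N$.
\end{definition}

A \emph{fractional allocation} $\bx$ gives a fraction $x_i(e)\ge0$ of item $e$ to agent $i$, with $\sum_i x_i(e)=1$. For additive valuations we put $v_i(x_i)=\sum_e v_i(e)x_i(e)$. The \emph{consumption graph} of $\bx$ is the bipartite graph on $N\cup M$ with an edge $(i,e)$ whenever $x_i(e)>0$.

\begin{definition}[fPO]
A fractional or integral allocation $\bx$ is fPO if no fractional allocation $\bz$ satisfies $v_i(z_i)\ge v_i(x_i)$ for all $i$, with strict inequality for some $i$.
\end{definition}

A \emph{lottery} is a probability distribution over allocations. Its \emph{outcomes} are the allocations of positive probability, and its \emph{marginals} are the fractional allocation $x_i(e)=\Pr[e\in X_i]$. A lottery \emph{meets} $\bb$ if $\E[v_i(X_i)]\ge b_i$ for all $i$. It is \emph{ex-ante WPROP} if it meets the proportional benchmark, and \emph{ex-ante fPO} if its marginals are fPO. A property holds \emph{ex post} if every outcome has it.

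For an integer $k\ge0$, define
\[
\tau_k(n)=\max_{j\in\{0,\dots,\min\{k,n\}\}}\frac{j(n-j)}{n}=
\begin{cases}k(n-k)/n&\text{if }k\le n/2,\\ \tau(n)&\text{otherwise.}\end{cases}
\]
Statements about running time assume rational input. The existence statements hold for real input as well.

\section{From Lotteries to Subsidies}
\label{sec:selection}

In this section we reduce the problem to the construction of a lottery. Nothing here requires additivity. Given a lottery, let $u_i^*$ be the largest value of $v_i(X_i)$ over its outcomes.

\begin{definition}[Narrow Lottery]
A lottery is \emph{narrow} if $v_i(X_i)+g_i(X_i)\ge u_i^*$ for every outcome $\bX$ and every agent $i$.
\end{definition}

In a narrow lottery, the utility of agent $i$ always lies in $[u_i^*-1,u_i^*]$. If the lottery is also ex-ante WPROP, then $u_i^*\ge w_i\cdot v_i(M)$, so every outcome is WPROP1.

\subsection{Selecting an Outcome}

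\begin{definition}[Harmonic Allocation]
Let $\bX$ be an allocation and write $g_i=g_i(X_i)$. We call $\bX$ \emph{harmonic} for $\bb$ if $s_i<g_i$ whenever $s_i>0$, and
\[
\sum_{i:\,s_i>0}\frac{g_i}{g_i-s_i}\le n.
\]
\end{definition}

\begin{lemma}[Selection]\label{lem:selection}
Consider a narrow lottery that meets $\bb$. Let $a_i=u_i^*-b_i$ and $N^+=\{i:a_i>0\}$. Then any outcome that maximizes $\sum_{i\in N^+}v_i(X_i)/a_i$ is harmonic for $\bb$.
\end{lemma}
\begin{proof}
If $i\notin N^+$, then $u_i^*\le b_i\le\E[v_i(X_i)]$. So $v_i(X_i)=b_i$ in every outcome, and agent $i$ is never subsidized. For $i\in N^+$, let
\[
Z_i=\frac{u_i^*-v_i(X_i)}{a_i}.
\]
We have $Z_i\ge0$ in every outcome, and $\E[Z_i]\le1$ because the lottery meets $\bb$. The selected outcome minimizes $\sum_{i\in N^+}Z_i$, so it satisfies $\sum_{i\in N^+}Z_i\le n$.

Consider an agent with $s_i>0$ in this outcome. Then $u_i^*-v_i(X_i)=a_i+s_i$, and narrowness gives $a_i+s_i\le g_i$. Hence $0<a_i\le g_i-s_i$, and
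\[
Z_i=1+\frac{s_i}{a_i}\ge1+\frac{s_i}{g_i-s_i}=\frac{g_i}{g_i-s_i}.
\]
Summing over the subsidized agents proves the lemma.
\end{proof}

\subsection{Bounding the Subsidy}

The next lemma is a form of the convexity argument in~\cite[Section~4.5]{GSW26}. For canonical instances, inequality~\eqref{eq:harmonic} can be extracted from the proof given there.

\begin{lemma}\label{lem:bounds}
If $\bX$ is harmonic for $\bb$, then $s_i<1$ for all $i$, and
\begin{equation}\label{eq:harmonic}
\sum_{i:\,s_i>0}\frac1{1-s_i}\le n.
\end{equation}
Consequently, any $k$ agents together receive at most $\tau_k(n)$, and the total subsidy is at most $\tau(n)$.
\end{lemma}
\begin{proof}
If $s_i>0$, then $s_i<g_i\le1$, so $g_i/(g_i-s_i)=1/(1-s_i/g_i)\ge1/(1-s_i)$. This gives~\eqref{eq:harmonic}. Given $k$ agents, let $J$ be the set of subsidized agents among them and let $j=|J|\le k$. By the Cauchy--Schwarz inequality,
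\[
j^2\le\Bigl(\sum_{i\in J}\frac1{1-s_i}\Bigr)\Bigl(\sum_{i\in J}(1-s_i)\Bigr)\le n\Bigl(j-\sum_{i\in J}s_i\Bigr).
\]
Therefore $\sum_{i\in J}s_i\le j(n-j)/n\le\tau_k(n)$. The case $k=n$ bounds the total.
\end{proof}

We also bound the expected subsidy. This improves on $\tau(n)$ when there are few items.

\begin{lemma}\label{lem:expected}
In a narrow lottery that meets $\bb$, every agent has $\E[s_i]\le1/4$. Moreover, some outcome has total subsidy at most $\tau_m(n)$.
\end{lemma}
\begin{proof}
Let $h(\mu)=\mu(1-\mu)$ for $0\le\mu\le1/2$, and let $h(\mu)=1/4$ for $\mu>1/2$. This function is concave and nondecreasing. Fix an agent $i$ and put $\mu_i=\Pr[X_i\ne\varnothing]$. Let $U=v_i(X_i)$ have distribution function $F$, and let $U'$ be an independent copy of $U$. Since $b_i\le\E[U']$, Jensen's inequality gives
\[
\E[s_i]\le\E[(U'-U)^+]=\int_\R\Pr[U\le t<U']\,dt=\int_\R F(t)(1-F(t))\,dt.
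\]
The integrand vanishes outside $[u_i^*-1,u_i^*]$. We have $F(t)\le\mu_i$ for $t<0$, and $1-F(t)\le\mu_i$ for $t\ge0$. So the integrand is at most $h(\mu_i)$, and $\E[s_i]\le h(\mu_i)\le1/4$.

At most $m$ bundles are nonempty, so $\sum_i\mu_i\le m$. If $m\le n/2$, the expected total subsidy is thus at most $n\cdot h(m/n)=\tau_m(n)$. If $m>n/2$, then $\tau_m(n)=\tau(n)$, and Lemmas~\ref{lem:selection} and~\ref{lem:bounds} provide the outcome.
\end{proof}

\begin{example}
Take three agents and two goods $e,f$. Let $v_1(e)=v_2(e)=v_3(f)=1$ and $v_2(f)=0.2$, and let all other values be $0$. A fair coin chooses between $(\varnothing,\{e\},\{f\})$ and $(\{e\},\{f\},\varnothing)$. This lottery is narrow and meets $\bb=(0.5,0.6,0.5)$. Its outcomes need total subsidies of $0.5$ and $0.9$, so the average exceeds $\tau(3)=2/3$. The sums $\sum_iZ_i$ are $2$ and $4$, so Lemma~\ref{lem:selection} selects the first outcome.
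\end{example}

\section{Efficient Allocations with Tight Subsidy}
\label{sec:additive}

In this section all valuations are additive. We use one earlier result.

\begin{lemma}[{\cite[Lemma 2.5]{SS22}}]\label{lem:forest}
Let the item values be arbitrary real numbers, and let $\by$ be a fractional allocation. There is an fPO fractional allocation $\bx$ with an acyclic consumption graph such that $v_i(x_i)\ge v_i(y_i)$ for all $i$. It can be computed in strongly polynomial time, using $O(n^2m^2(n+m))$ operations.
\end{lemma}

\subsection{Constructing the Lottery}

Fix a fractional allocation $\bx$ whose consumption graph is a forest. We call $i$ a \emph{holder} of $e$ if $x_i(e)>0$, and we call $e$ \emph{shared} if it has at least two holders. Every unshared item goes to its holder in all outcomes. Let $H$ be the forest formed by the shared items and their holders. Every edge $(i,e)$ of $H$ has $0<x_i(e)<1$.

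We work on the circle $\R/\Z$. An \emph{arc} is the image of an interval $[\alpha,\alpha+\ell)$ with $0<\ell<1$. The complement of an arc is an arc with the same endpoints, and any two arcs of equal length differ by a rotation. Each node of $H$ has a \emph{pattern}, which assigns an arc of length $x_i(e)$ to each edge $(i,e)$ at that node.
\medskip

\noindent\textbf{Pattern of an item.}
Item $e$ partitions the circle into arcs of lengths $x_i(e)$, one for each holder $i$.
\medskip

\noindent\textbf{Pattern of an agent.}
Agent $i$ lists her shared items as $e_1,\dots,e_q$, with $|v_i(e_1)|\ge\dots\ge|v_i(e_q)|$. Let
\[
\ell_t=\begin{cases}x_i(e_t)&\text{if }v_i(e_t)\ge0,\\ 1-x_i(e_t)&\text{if }v_i(e_t)<0,\end{cases}
\qquad L_t=\ell_1+\dots+\ell_t,\qquad L_0=0.
\]
Let $B_t$ be the image of $[L_{t-1},L_t)$ on the circle. She assigns $B_t$ to the edge $(i,e_t)$ if $v_i(e_t)\ge0$, and she assigns the complement of $B_t$ otherwise.
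\medskip

\noindent\textbf{Aligning the patterns.}
Root each tree of $H$ at an item. Going down the tree, rotate the whole pattern of each non-root node so that it agrees with the pattern of its parent on the edge between them. This is possible because the two arcs have the same length. Since $H$ is a forest, each edge $(i,e)$ now carries a single arc $A(i,e)$.
\medskip

For $\theta\in\R/\Z$, let $\bX(\theta)$ give each shared item $e$ to the unique holder $i$ with $\theta\in A(i,e)$. Our lottery is $\bX(\theta)$ for a uniformly random $\theta$.

\subsection{Properties of the Lottery}

\begin{lemma}\label{lem:wheel}
The lottery has marginals $\bx$, is narrow, and has at most $n$ outcomes.
\end{lemma}
\begin{proof}
The marginals are $\bx$ because $A(i,e)$ has length $x_i(e)$.

We next prove narrowness. An agent outside $H$ always gets the same bundle, so fix an agent $i$ in $H$. Let $\rho$ be the rotation applied to her pattern. Call $e_t$ \emph{favorable} at $\theta$ if $\theta-\rho\in B_t$. When $v_i(e_t)\ge0$, this means that she receives $e_t$. When $v_i(e_t)<0$, it means that she does not.

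Let $n_t(\theta)$ be the number of favorable items among $e_1,\dots,e_t$. This is the number of points of $\theta-\rho+\Z$ in $[0,L_t)$, so
\begin{equation}\label{eq:quota}
n_t(\theta)\in\{\lfloor L_t\rfloor,\lceil L_t\rceil\}.
\end{equation}
Put $\kappa_t=|v_i(e_t)|$ and $\kappa_{q+1}=0$. For a constant $C$ that does not depend on $\theta$, we have
\[
v_i(X_i(\theta))=C+\sum_{t:\ e_t\text{ favorable at }\theta}\kappa_t=C+\sum_{t=1}^q(\kappa_t-\kappa_{t+1})\cdot n_t(\theta).
\]
If all her shared items are favorable at $\theta$, her utility is already maximum. Otherwise let $e_f$ be the first unfavorable item, and consider any $\theta'$. For $t<f$ we have $n_t(\theta')\le t=n_t(\theta)$. For $t\ge f$ we have $n_t(\theta')\le n_t(\theta)+1$ by~\eqref{eq:quota}. Since $\kappa_t\ge\kappa_{t+1}$ for all $t$,
\[
v_i(X_i(\theta'))-v_i(X_i(\theta))\le\sum_{t=f}^q(\kappa_t-\kappa_{t+1})=\kappa_f\le g_i(X_i(\theta)).
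\]
The last inequality holds because she gains $\kappa_f$ by adding or removing $e_f$. Hence the lottery is narrow.

To bound the number of outcomes, we count arc endpoints, visiting the items from the roots downward. An item with $d$ holders has $d$ endpoints. A root item has $d$ children, so it contributes one endpoint per child. Now consider an agent $i$ whose parent is the item $e_p$ of her list. Visit her children $e_t$ in increasing order of $|t-p|$. The arc $A(i,e_t)$ shares an endpoint with $A(i,e_{t-1})$ if $t>p$, and with $A(i,e_{t+1})$ if $t<p$. That endpoint has already been counted. So if $e_t$ has $d$ holders, it contributes at most $d-1$ new endpoints, again at most one per child. Each agent is the child of at most one item, so there are at most $n$ endpoints in total. The allocation $\bX(\theta)$ is constant from each endpoint up to the next, so there are at most $n$ outcomes.
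\end{proof}

\begin{lemma}\label{lem:fpo}
If the marginals $\bx$ of a lottery are fPO, then every outcome is fPO.
\end{lemma}
\begin{proof}
Suppose that an outcome $\bX$ of probability $p>0$ is dominated by a fractional allocation $\bz$. Replacing $\bX$ by $\bz$ in the convex combination that defines $\bx$ gives the fractional allocation $\bx+p(\bz-\bX)$. This allocation dominates $\bx$, a contradiction.
\end{proof}

\subsection{The Algorithm}

\begin{theorem}\label{thm:rounding}
Given an additive instance and any fractional allocation $\by$, let $b_i=v_i(y_i)$. In strongly polynomial time, using $O(n^2m^2(n+m))$ operations, we can compute
\begin{itemize}
\item a narrow lottery with at most $n$ outcomes that meets $\bb$ and is fPO both ex ante and ex post, and
\item an outcome of this lottery that is harmonic for $\bb$.
\end{itemize}
\end{theorem}
\begin{proof}
Compute $\bx$ from $\by$ by Lemma~\ref{lem:forest}, and build the lottery above. By Lemmas~\ref{lem:wheel} and~\ref{lem:fpo}, it has the stated properties. List its outcomes by sorting the endpoints, and select one of them by Lemma~\ref{lem:selection}.

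Every item in $H$ has degree at least $2$, so $H$ has $O(n)$ nodes and edges. The steps after Lemma~\ref{lem:forest} therefore take $O(n^2+nm)$ operations. Each endpoint is a signed sum of polynomially many entries of $\bx$, reduced modulo $1$. Each objective value in Lemma~\ref{lem:selection} is a sum of at most $n$ ratios of numbers of polynomial size. So all numbers have polynomial size.
\end{proof}

Taking $y_i(e)=w_i$ for all $i$ and $e$ gives $b_i=w_i\cdot v_i(M)$. Every outcome of the lottery is then WPROP1. Lemma~\ref{lem:bounds} applied to the selected outcome gives our main result.

\begin{theorem}\label{thm:main}
For every mixed manna instance with additive valuations and arbitrary weights, we can compute in strongly polynomial time a WPROP1 and fPO allocation whose subsidies are less than $1$ and satisfy~\eqref{eq:harmonic}. Its total subsidy is at most $\tau(n)$, and for every $k$, any $k$ agents together receive at most $\tau_k(n)$.
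\end{theorem}

Lemma~\ref{lem:expected} applied to the whole lottery gives the randomized counterpart.

\begin{theorem}\label{thm:lottery}
For every such instance, we can compute in strongly polynomial time a lottery with at most $n$ outcomes that is ex-ante WPROP and fPO, is ex-post WPROP1 and fPO, and has $\E[s_i]\le1/4$ for every agent $i$. Its cheapest outcome needs total subsidy at most $\tau_m(n)$.
\end{theorem}

\subsection{Tightness}

The following propositions are proved in Appendix~\ref{app:tight}. Part (a) of the first one extends the lower bound of~\cite{WZZ23} from $k=\lfloor n/2\rfloor$ to all $k$.

\begin{proposition}\label{prop:tight}
Let $1\le k\le n-1$.
\begin{itemize}
\item[(a)] There is an instance with equal weights and $k$ items such that, in every allocation, some $k$ agents together need at least $k(n-k)/n$.
\item[(b)] Suppose that $w_1,\dots,w_n$ are linearly independent over $\mathbb{Q}$, and let $\varepsilon>0$. There is an instance with these weights such that, in every allocation, some $k$ agents together need at least $k(n-k)/n-\varepsilon$.
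\end{itemize}
\end{proposition}

Adding items of value zero changes nothing. So part (a) shows that both $\tau_k(n)$ in Theorem~\ref{thm:main} and $\tau_m(n)$ in Theorem~\ref{thm:lottery} are tight. It is natural to hope that the expected total in Theorem~\ref{thm:lottery} can be lowered from $n/4$ to $\tau(n)$. This is false for odd $n\ge3$.

\begin{proposition}\label{prop:lottery-tight}
For every $n\ge2$ and $\varepsilon>0$, there is an instance of additive goods in which every ex-ante WPROP lottery over fPO allocations has $\E[s_i]\ge1/4-\varepsilon$ for every agent $i$.
\end{proposition}

\section{Beyond Additive Valuations}
\label{sec:beyond}

We now allow general valuations with marginal values in $[-1,1]$, accessed by value queries. We call $v$ \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all disjoint $S,T$. We do not assume monotonicity or nonnegativity, so this class contains all additive mixed manna valuations. We make no efficiency claims in this section.

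\subsection{General Weights}

An \emph{additive support} of $v$ is an additive function $u$ with $u(S)\le v(S)$ for all $S$ and $u(M)=v(M)$. An XOS valuation is a maximum of additive functions, and the one that attains the maximum at $M$ is a support. A submodular valuation has the standard support $u(e_t)=v(\{e_1,\dots,e_t\})-v(\{e_1,\dots,e_{t-1}\})$ for any ordering of the items. This support can be found with $m$ value queries.

\begin{corollary}\label{cor:xos}
If every $v_i$ has an additive support, then for any weights there is a WPROP1 allocation whose subsidies are less than $1$ and satisfy~\eqref{eq:harmonic}. Given the supports, it can be computed in strongly polynomial time.
\end{corollary}
\begin{proof}
A support $u_i$ satisfies $-1\le v_i(M)-v_i(M\setminus\{e\})\le u_i(e)\le v_i(\{e\})\le1$. So Theorem~\ref{thm:main} applies to $u_1,\dots,u_n$. Passing from $u_i$ to $v_i$ leaves the share of agent $i$ unchanged and does not decrease the value of any bundle. Hence WPROP1 is preserved and no subsidy increases.
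\end{proof}

The corollary does not extend to subadditive valuations.

\begin{example}
Let $m=3t$ and $(w_1,w_2)=(2/3,1/3)$. Let $v_2(S)=|S|$ and $v_1(S)=\phi(|S|)$, where
\[
\phi(j)=\min\{j,t\}+(j-2t)^+.
\]
The valuation $v_1$ is monotone, with marginal values in $\{0,1\}$. It is also subadditive. Indeed, if $j\le t$, then $\phi(j+j')\le j+\phi(j')=\phi(j)+\phi(j')$, and if $j,j'\ge t$, then $\phi(j)+\phi(j')\ge2t=\phi(m)$.

The two shares are $4t/3$ and $t$. If agent $1$ gets $j$ items, then $s_2=(j-2t)^+$ and $s_1\ge t/3-(j-2t)^+$. So every allocation needs total subsidy at least $t/3=m/9$.
\end{example}

\subsection{Subadditive Valuations with Equal Weights}

Order the items arbitrarily as $e_1,\dots,e_m$, and let $b_i=v_i(M)/n$. For integers $0\le p\le q\le m$, let $M[p,q]=\{e_{p+1},\dots,e_q\}$ and $f_i(p,q)=v_i(M[p,q])$. We extend $f_i$ to a continuous function, divide the resulting cake, and round the cuts at random.
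\medskip

\noindent\textbf{The continuous extension.}
The integer grid lines cut the region $D=\{(\alpha,\beta):0\le\alpha\le\beta\le m\}$ into unit squares and half-squares. The half-squares have corners $(p,p)$, $(p,p+1)$ and $(p+1,p+1)$. In each square, choose a corner that maximizes $f_i$, and split the square along the diagonal that \emph{avoids} this corner. This gives a triangulation of $D$ for agent $i$. Call two integer points of $D$ \emph{adjacent} if they are at distance $1$. The bundles of two adjacent points differ in exactly one item.

\begin{lemma}\label{lem:triangle}
If $(p,q)$ and $(p',q')$ are vertices of a common triangle of agent $i$, then
\[
f_i(p,q)+g_i(M[p,q])\ge f_i(p',q').
\]
\end{lemma}
\begin{proof}
The vertex at the right angle is adjacent to both other vertices, so the claim holds for it. In a square, each end of the splitting diagonal is adjacent to the chosen corner, which has the largest value in the square. In a half-square, the two ends of the diagonal both have value $0$, and both are adjacent to the third vertex.
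\end{proof}

Each point $(\alpha,\beta)\in D$ is a convex combination of the vertices of a triangle that contains it. Let $\pi_i(\alpha,\beta)$ be the corresponding distribution over integer points. Let $V_i(\alpha,\beta)$ be the expectation of $f_i$ under this distribution. Then $V_i$ is continuous, is affine on each triangle, and satisfies $V_i(\alpha,\alpha)=0$.

\begin{lemma}\label{lem:chain}
Let $0=c_0\le\dots\le c_r=m$ be real numbers and let $j_1,\dots,j_r$ be agents, not necessarily distinct. There is a Markov chain of integers $0=C_0\le\dots\le C_r=m$ in which $(C_{t-1},C_t)$ has distribution $\pi_{j_t}(c_{t-1},c_t)$ for each $t$. Consequently, every agent $i$ with a subadditive valuation satisfies
\begin{equation}\label{eq:subadd}
\sum_{t=1}^rV_i(c_{t-1},c_t)\ge v_i(M).
\end{equation}
\end{lemma}
\begin{proof}
Under $\pi_j(\alpha,\beta)$, the first coordinate has mean $\alpha$ and takes values in $\{\lfloor\alpha\rfloor,\lceil\alpha\rceil\}$. Its distribution thus depends only on $\alpha$. The second coordinate depends on $\beta$ in the same way. So consecutive distributions agree on their common coordinate, and we can draw $C_t$ given $C_{t-1}$ according to $\pi_{j_t}(c_{t-1},c_t)$.

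The bundles $M[C_{t-1},C_t]$ always partition $M$. Taking all $j_t=i$, we apply subadditivity to this partition and take expectations to get~\eqref{eq:subadd}.
\end{proof}

\noindent\textbf{Dividing the cake.}
We use the moving knife of Dubins and Spanier~\cite{DS61}, in the version for mixed signs from~\cite{ACIW22}. Inequality~\eqref{eq:subadd} takes the place of additivity.

\begin{lemma}\label{lem:knife}
If all valuations are subadditive, we can compute in polynomial time cuts $0=c_0\le\dots\le c_r=m$ and distinct agents $j_1,\dots,j_r$ such that $V_{j_t}(c_{t-1},c_t)\ge b_{j_t}$ for all $t$, and $b_i<0$ for every other agent $i$.
\end{lemma}
\begin{proof}
We cut pieces from left to right and keep a set of \emph{waiting} agents. An agent stops waiting when she gets a piece. We maintain the invariant that each waiting agent $i$ values each piece cut so far at most $b_i$. If $t$ pieces have been cut and the knife is at $\alpha$, the invariant and~\eqref{eq:subadd} give
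\begin{equation}\label{eq:rest}
V_i(\alpha,m)\ge(n-t)\cdot b_i\qquad\text{for each waiting agent } i.
\end{equation}

\emph{Case 1: some $b_i\ge0$.} Initially, the waiting agents are those with $b_i\ge0$. While at least two are waiting, each of them marks the smallest $\beta\in[\alpha,m]$ with $V_i(\alpha,\beta)\ge b_i$. Such a point exists by~\eqref{eq:rest}. An agent with the smallest mark gets the piece up to her mark. The invariant is preserved, since $V_i(\alpha,\cdot)$ is continuous and starts at $0\le b_i$. The last waiting agent gets the remainder, which she values at least $b_i$ by~\eqref{eq:rest}.

\emph{Case 2: all $b_i<0$.} Initially, all agents are waiting. While at least two are waiting, each of them marks the largest $\beta\in[\alpha,m]$ with $V_i(\alpha,\beta)\ge b_i$. Such a point exists because $V_i(\alpha,\alpha)=0$. An agent with the largest mark gets the piece up to her mark. If this mark is $m$, we stop. Otherwise all marks are less than $m$. By continuity, each waiting agent then has $V_i(\alpha,\beta)\le b_i$ from her own mark onward, so the invariant is preserved. If only one agent is left, then $t=n-1$, and she values the remainder at least $b_i$ by~\eqref{eq:rest}.

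The tables $f_i$ take $O(nm^2)$ value queries. For fixed $\alpha$, the function $V_i(\alpha,\cdot)$ has $O(m)$ affine pieces. A mark is either an end of one of these pieces or the solution of a linear equation on one triangle. In both cases it equals $\lambda\alpha+\lambda'$, where the sizes of $\lambda$ and $\lambda'$ are polynomially bounded independently of $\alpha$. So the bit length of the cuts grows by an additive polynomial in each of at most $n$ rounds.
\end{proof}

\begin{theorem}\label{thm:subadditive}
For subadditive valuations and equal weights, we can compute in polynomial time a WPROP1 allocation whose subsidies are less than $1$ and satisfy~\eqref{eq:harmonic}. In particular, its total subsidy is at most $\tau(n)$. Every bundle is an interval in the given order of the items.
\end{theorem}
\begin{proof}
Take the cuts and agents of Lemma~\ref{lem:knife} and the chain of Lemma~\ref{lem:chain}. Give $M[C_{t-1},C_t]$ to agent $j_t$, and give nothing to the other agents. This lottery meets $\bb$, and it is narrow by Lemma~\ref{lem:triangle}. By Lemmas~\ref{lem:selection} and~\ref{lem:bounds}, the selected outcome has the stated properties.

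It remains to find this outcome. The outcomes correspond to the sequences $(C_0,\dots,C_r)$ in which each pair $(C_{t-1},C_t)$ lies in the support of $\pi_{j_t}(c_{t-1},c_t)$. The value $u^*_{j_t}$ is the maximum of $f_{j_t}$ over that support. The objective of Lemma~\ref{lem:selection} is a constant plus a sum of terms that each depend on one consecutive pair. Each $C_t$ takes at most two values, so dynamic programming finds a maximizer.
\end{proof}

\section{Conclusion}

We showed that the tight subsidy bound $\tau(n)$ for weighted mixed manna can be attained in strongly polynomial time, together with WPROP1 and fPO, for every instance and every $n$. The bound holds for some outcome of every narrow, ex-ante WPROP lottery, which is why it extends beyond additive valuations.

We leave two questions open. Proposition~\ref{prop:lottery-tight} uses the efficiency of the outcomes, and we do not know whether an ex-ante WPROP lottery can reach expected subsidy $\tau(n)$ for odd $n$ without this requirement. It would also be interesting to find narrow lotteries when bundles must satisfy constraints, such as independence in a matroid.

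\appendix
\section{Missing Proofs from Section~\ref{sec:additive}}
\label{app:tight}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
(a) Take $k$ chores of value $-1$ to everyone. Each share is $-k/n$. An agent who gets $z\ge1$ chores needs $z-k/n\ge z(1-k/n)$. At most $k$ agents get a chore, and together they need at least $k(1-k/n)$.

(b) Take $m$ goods of value $1$ to everyone, where $m$ is chosen as follows. Let $f_i$ be the fractional part of $mw_i$, and let $0<\delta<1/n^2$. The numbers $1,w_1,\dots,w_{n-1}$ are linearly independent over $\mathbb{Q}$. By Kronecker's theorem, the multiples of $(w_1,\dots,w_{n-1})$ are therefore dense modulo $1$. So we can choose $m\ge1$ with $|f_i-(1-k/n)|<\delta$ for all $i<n$.

The sum $\sum_if_i$ is an integer, and so is $n(1-k/n)$. It follows that $|f_n-(1-k/n)|<(n-1)\delta$, and then that $\sum_if_i=n-k$.

Given an allocation, let $z_i=1+\lfloor mw_i\rfloor-|X_i|$. These are integers with $\sum_iz_i=k$. If $z_i\ge1$, then $s_i=f_i+z_i-1\ge z_if_i$. Among the agents with $z_i\ge1$, we can pick at most $k$ whose numbers $z_i$ sum to at least $k$. Together they need at least $k(1-k/n-n\delta)$. Taking $\delta$ small enough completes the proof.
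\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lottery-tight}]
Fix $n$ and let $K$ be a large integer. The constants in $O(\cdot)$ depend only on $n$. There is one large good $e_0$ and there are $K^3$ small goods, with the following values and weights.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c}
 & $e_0$ & each small good & $v_i(M)$ & $w_i$\\ \hline
Agent $1$ & $1$ & $1/K$ & $K^2+1$ & $1-\sum_{i\ge2}w_i$\\
Agent $2$ & $1$ & $1/K-1/K^3$ & $K^2$ & $1/(2K^2)$\\
Agent $j\ge3$ & $0$ & $1$ & $K^3$ & $1/(2K^3)$
\end{tabular}
\end{center}
Every agent other than agent $1$ has share $1/2$. Let
\[
T=(1-w_1)\cdot v_1(M)=\frac12+\frac{n-2}{2K}+O(K^{-2}).
\]
The deficit of agent $1$ is $w_1\cdot v_1(M)-v_1(X_1)=\sum_{i\ge2}v_1(X_i)-T$.

Consider an ex-ante WPROP lottery over fPO allocations. We have $v_1(X_2)\ge v_2(X_2)$, and $v_1(X_j)\ge v_j(X_j)/K$ for $j\ge3$. The ex-ante constraint of agent $1$ therefore gives
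\[
\E[v_2(X_2)]+\frac1K\sum_{j\ge3}\E[v_j(X_j)]\le T.
\]
Each expectation on the left is at least $1/2$. Hence each of them is at most $1/2+O(1/K)$.

For $j\ge3$, the value $v_j(X_j)$ is a nonnegative integer. So it equals $0$ with probability at least $1/2-O(1/K)$, and $\E[s_j]\ge1/4-O(1/K)$.

In an fPO allocation, $e_0$ goes to agent $1$ or agent $2$. If it goes to agent $1$, then $X_2=\varnothing$. Otherwise agent $2$ could trade a small good for a $1/K$ fraction of $e_0$, which would benefit her and leave agent $1$ indifferent. Let $\mathcal{E}$ be the event that $e_0\in X_2$, and let $q=\Pr[\mathcal{E}]$. Then $q\le\E[v_2(X_2)]\le1/2+O(1/K)$, so
\[
\E[s_2]\ge\frac{1-q}{2}\ge\frac14-O(1/K).
\]
Finally, $s_1\ge v_2(X_2)-T$ always holds, and $v_2(X_2)=0$ outside $\mathcal{E}$. Therefore
\[
\E[s_1]\ge\E\bigl[(v_2(X_2)-T)\cdot\mathbf{1}_{\mathcal{E}}\bigr]=\E[v_2(X_2)]-qT\ge\frac12-qT\ge\frac14-O(1/K).
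\]
Taking $K$ large enough proves the proposition.
\end{proof}

\end{document}
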